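\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\begin{center}
{\bf\LARGE Non-Abelian Self Dual Strings}\\[1mm]
{\bf\LARGE of Arbitrary Shape on the Light Cone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct closed non-abelian self dual strings of arbitrary shape between M5-branes compactified on a light-like circle. Given any smooth embedded loop in $\R^4$ and any sufficiently large number $N$ of units of light-like momentum, we prove that the light-cone equations of the $(2,0)$ theory have a smooth BPS solution, three-form included, whose Higgs field vanishes exactly on one closed curve, lying within $O(N^{-2})$ of the loop. We give a formula for the scalar profile that is accurate to order $1/N$ uniformly from the core to infinity, and show that the energy is that of a Nambu-Goto string to the same accuracy. The construction extends to any number of branes and of disjoint strings. It proves a conjecture of Townsend on the zeros of the Higgs field of dyonic instantons.
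\end{abstract}

\section{Introduction}

The six dimensional $(2,0)$ theories still have no complete field theoretic formulation, and much of what is known about them comes from their solitons. The basic one is the self dual string, the boundary of an M2-brane ending on an M5-brane. On a single M5-brane its scalar field diverges at the core~\cite{HLW}. Between two M5-branes one expects a smooth solution, in which the branes meet along the string and the non-abelian symmetry is restored there, as at the center of a 't~Hooft-Polyakov monopole.

Campos, Ferretti and Salomonson~\cite{CFS} suggested looking for this solution after compactifying on a light-like circle. They proposed a scalar profile for one straight $SU(2)$ string. Their starting point was a conjectured modification of Nahm's construction, and they left the three-form undetermined. Field equations for this setting have since been obtained from the closure of the $(2,0)$ algebra by Lambert and Papageorgakis~\cite{LP}. Lambert and Richmond~\cite{LR} showed that they lead to the matrix model of~\cite{ABKSS}. In this language a straight string carrying momentum is a BPS monopole~\cite{LPS,LR}\footnote{Straight non-abelian strings in other proposed six dimensional models are constructed in~\cite{Chu,SS}.}.

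A string of finite energy and momentum must instead be closed. The relevant BPS solutions are dyonic instantons~\cite{LT,LP}, whose instanton number counts the units of light-like momentum. Kim and Lee~\cite{KL} discovered that at instanton number two the Higgs field can vanish on a loop, and identified the loop with the end of a supertube~\cite{MT}. These loops were studied further in~\cite{CEH}, and for instanton numbers three and four in~\cite{CKLL}\footnote{Round rings of large instanton number are provided by the circle invariant instantons of~\cite{Atiyah}. The abelian limit of an infinite ring was found in~\cite{BH}.}. Since a supertube can have any cross section, Townsend~\cite{Townsend} conjectured that the zeros of the Higgs field can approximate any closed curve in $\R^4$ as the instanton number goes to infinity. To our knowledge this has remained open. The ADHM construction contains all the solutions implicitly, but it does not say which data, if any, produce a given curve.

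Here we construct the string for every shape. Let $y(\sigma)$, $0\le\sigma\le2\pi$, be a smooth embedded loop. For all large $N$ we find an exact solution with $N$ units of momentum whose Higgs field has length
\beq
|H|\simeq v\Big(\coth\frac1U-U\Big),\qquad
U(x)=\frac1{\pi N}\int_0^{2\pi}\frac{|y'(\sigma)|^2\,d\sigma}{|x-y(\sigma)|^2},
\label{U}
\eeq
where $v$ is its value at infinity. We bound the error on all of $\R^4$, locate all the zeros of $H$, and determine the three-form and the energy. The precise statement is given by eqs.~(\ref{final})--(\ref{energy}).

The idea is to place a BPS monopole in each hyperplane normal to the loop, with a phase that winds $N$ times, and to join it to the abelian self dual field sourced by the loop\footnote{Abelian fields of this kind are familiar from supertubes~\cite{EMT,KMPW}. That a winding monopole phase carries instanton number is also well known, see~\cite{Rossi,Dyon}.}. The resulting configuration violates the equations only near the core, and we remove the violation by a convergent iteration. This last step follows Taubes~\cite{Taubes}, to whom we owe in particular the use of a Newtonian potential as a norm, in order to get bounds independent of the instanton number. The closest gluing construction we know is that of Foscolo and Ross~\cite{FR}, where the monopoles wrap the straight circles of $\R^3\times S^1$. An analogous problem for monopoles of large charge, which concentrate on surfaces in $\R^3$, is treated in~\cite{Bags}. What is new here is the approximate solution along an arbitrary curve, and the global control of the Higgs field.

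Our results concern the classical equations of~\cite{LP,LR}, whose fields do not depend on the compact coordinate. That these equations describe M5-branes is the proposal of those papers. Given the equations, no conjecture enters.

Section two recalls the equations and the straight string. Section three introduces the loop, the scaling limit and the abelian fields. We build the approximate solution in section four and the exact one in section five. Section six extends the result to several strings and branes, and section seven compares it with what is expected of a string.

\section{Review of the light-cone equations}

Let $x^+$ be the time, $x^-$ the compact coordinate, of radius $R_-$, and $x^i$ ($i=1,\dots,4$) the remaining directions along the M5-branes. We keep one of the five scalars and call it $H$. With the fermions set to zero, the equations of~\cite{LP,LR} are\footnote{Relative to~\cite{LR} we exchange $x^+$ and $x^-$ and absorb a factor $4\pi^2R_-$ in the scalar. Our fields are anti-hermitian, $D=d+[A,\cdot\,]$ and $\langle X,Y\rangle=-2\,{\rm tr}\,XY$. The generators $\tau_p$, equal to $-i/2$ times the Pauli matrices, are orthonormal.}
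\begin{gather}
F=*F,\qquad G=-*G,\qquad D_iD_iH=0,\qquad D_iF_{i+}=0,\nonumber\\
D_+F_{i+}-D_jG_{ij}=[H,D_iH].
\label{eom}
\end{gather}
Here $F$ and $G$ are two-forms on $\R^4$. The components ${\cal H}_{ij-}$, ${\cal H}_{i+-}$ and ${\cal H}_{ij+}$ of the three-form are $F_{ij}$, $F_{i+}$ and $G_{ij}$ divided by $-4\pi^2R_-$, and ${\cal H}_{ijk}$ is fixed by self duality. The momentum and the energy are
\begin{gather}
P^+=\frac k{R_-},\qquad k=\frac1{16\pi^2}\int\langle F\wedge F\rangle,\nonumber\\
P^-=\frac1{16\pi^2R_-}\int d^4x\,\big(|F_{i+}|^2+|D_iH|^2\big).
\label{charges}
\end{gather}
For fields independent of $x^+$, all of (\ref{eom}) follows from the BPS conditions
\beq
F=*F,\qquad D_iD_iH=0,\qquad A_+=H,\qquad G=0,
\label{bps}
\eeq
since then $F_{i+}=D_iH$ and $D_+=[H,\cdot\,]$. Thus we need only solve the first two conditions.

To describe the straight string, use positively oriented coordinates $(s,z^1,z^2,z^3)$. Let $r=|z|$ and $n=z^p\tau_p/r$, and let $\omega$ be the area form of the unit sphere in $z$. For any function $\kappa$ and one-form $\beta$, the potential
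\beq
A=-(1-\kappa)[n,dn]+\beta\,n
\label{ansatz}
\eeq
satisfies $Dn=\kappa\,dn$ and
\begin{gather}
F=d\kappa\wedge[n,dn]-\kappa\,\beta\wedge dn+\big(d\beta-(1-\kappa^2)\omega\big)n,
\label{curv}\\
\langle F\wedge F\rangle=d\big(\beta\wedge d\beta-2(1-\kappa^2)\beta\wedge\omega\big).
\label{cs}
\end{gather}
Define
\beq
h(t)=\coth t-\frac1t,\qquad K(t)=\frac t{\sinh t},\qquad E(t)=\coth t-1.
\eeq
The monopole of~\cite{PS}, with a constant $m>0$, is
\beq
\kappa=K(mr),\qquad \beta=m\,h(mr)\,ds,\qquad H=v\,h(mr)\,n.
\label{straight}
\eeq
It is smooth, and with $\Phi=m\,h(mr)n$ it has $F=-(1+*)(ds\wedge D\Phi)$ and $D_iD_iH=0$. Since $\int d^3z\,|D\Phi|^2=4\pi m$, its instanton number per unit length is $m/2\pi$.

One can complete (\ref{straight}) as in (\ref{bps}), or else take $A_+=0$ and $G=(v^2/2m^2)(1-*)(ds\wedge D\Phi)$. The second choice is the string with no momentum along its length. Its charges per unit length obey $2p^+p^-=T^2$, with tension
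\beq
T=\frac v{2\pi R_-}.
\label{tension}
\eeq
This is the configuration considered in~\cite{CFS}. We will use (\ref{straight}) as the core of our string, in place of the profile proposed there\footnote{The two differ. In the notation of~\cite{CFS}, that profile behaves as $d/2-1/2r$ at large $r$, which in (\ref{straight}) would require a slope $d^2/6$ at the origin. Its actual slope is $B^{-1}\Pi(L)^{-1/2}\int_0^Lx\,\Pi'(x)dx$, where $\Pi(x)=\int_0^xe^{t^2}dt\int_0^xe^{-t^2}dt$ and $L=d\sqrt B/2$. This equals $\frac{d^2}6(1+\frac{11}{2520}B^2d^4+\dots)$.}.

\section{String Configuration and Scaling}

Fix a smooth embedding $y(\sigma)$ of the circle $\R/2\pi\mathbb Z$ in $\R^4$, with image $\Gamma$ and arc length $s$. We want an M2-brane that ends on $\Gamma$ and carries $N$ units of momentum, spread uniformly in $\sigma$. The parametrization is arbitrary, so this allows any smooth positive momentum density. Comparison with the straight string suggests taking
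\beq
m(s)=N\frac{d\sigma}{ds}=\frac N{|y'|}.
\eeq
We let $N$ grow with the loop fixed, so that the core has thickness of order $1/N$. At fixed $P^+$ this is the limit of large $R_-$. The equation for $H$ is linear, and we set $v=1$ until the end of the derivation.

From now on $r$ is the distance from $\Gamma$. Choose a periodic orthonormal frame $e_p(s)$ normal to $\Gamma$ and write $x=y+z^pe_p$, with $(s,z)$ positively oriented. For a small fixed $r_0$ these are good coordinates on a neighborhood of the tube $r\le3r_0$. There $r=|z|$, and the metric has smooth coefficients which agree at $z=0$ with those of the product metric $ds^2+dz^2$.

Throughout, $C$ and $c$ are positive constants that depend on the loop but not on $N$ or $x$. They may change from line to line. The symbols $O(\cdot)$ and $\asymp$ denote one-sided and two-sided bounds with such constants. We introduce a local length scale and a weight,
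\beq
\ell=r+\frac1N,\qquad w=\frac1{(1+Nr)(1+r)}.
\label{weights}
\eeq
A function or form on $0<r<3r_0$ will be called \emph{tame} if, for every $j\ge0$, the $j$-th derivatives of its components in the coordinates $(s,z)$ are $O(r^{-j})$.

The fields outside the core are built from the harmonic functions
\beq
J[\phi](x)=\frac1\pi\oint\frac{\phi(s)\,ds}{|x-y(s)|^2}.
\eeq
We claim that, for smooth $\phi$, in the tube
\beq
J[\phi]=\frac{\phi_1}r+\phi_2,\qquad \phi_1,\phi_2\ \hbox{smooth},\qquad \phi_1|_\Gamma=\phi.
\label{line}
\eeq
Indeed, for $x=(s,z)$ we have $|x-y(s+t)|^2=r^2+t^2Q(s,z,t)$, with $Q$ smooth and $Q(s,0,0)=1$. Near $t=0$ we may therefore integrate over $\lambda=t\sqrt Q$. The part of the loop outside $|\lambda|<\lambda_0$ contributes a smooth function. In the remaining integral only the even part of the numerator survives, and a smooth even function of $\lambda$ is a smooth function of $\lambda^2$~\cite{Whitney}. We are left with
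\beq
\frac1\pi\int_{-\lambda_0}^{\lambda_0}\frac{\hat\phi(s,z,\lambda^2)}{r^2+\lambda^2}\,d\lambda,\qquad \hat\phi(s,0,0)=\phi(s),
\eeq
where $\hat\phi$ is extended smoothly to negative values of its last argument. Set $\phi_1=\hat\phi(s,z,-r^2)$. Then $(\hat\phi-\phi_1)/(r^2+\lambda^2)$ is smooth, and $\phi_1$ is multiplied by $1/r-(2/\pi r)\arctan(r/\lambda_0)$, whose second term is smooth in $z$. This proves (\ref{line}).

The function in (\ref{U}) is $U=J[1/m]$. It follows that
\beq
U=\frac1{mr}+\frac SN
\label{S}
\eeq
in the tube, with $S$ tame and independent of $N$. From this and the defining integral we have, on all of $\R^4\setminus\Gamma$,
\beq
U\asymp\frac1{Nr(1+r)},\qquad |dU|\le\frac{2U}r,\qquad 1-h(1/U)\asymp w.
\label{Usize}
\eeq

The abelian field strength of the loop is
\beq
f=-(1+*)\,d\alpha,\qquad \alpha=J[dy^i/ds]\,dx^i.
\label{f}
\eeq
It is self dual. It is also closed away from $\Gamma$, because there $\alpha$ is harmonic and, the loop being closed, divergence free. For a straight line it reduces to $f_0=-\omega-ds\wedge dr/r^2$. We shall need the fact that in the tube
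\beq
f=f_0+db,\qquad b\ \hbox{tame}.
\label{b}
\eeq

By (\ref{line}), $\alpha$ is a smooth form plus $1/r$ times a smooth form equal to $ds$ on $\Gamma$. Hence $f-f_0$ is a smooth form plus $r^{-3}\Xi$, where the coefficients of $\Xi$ are smooth and $O(r^2)$. Pass to polar coordinates $(r,\hat z,s)$ on $Y=[0,3r_0]\times S^2\times S^1$, using $dz=\hat z\,dr+r\,d\hat z$. The only term of $f-f_0$ that may fail to be smooth on $Y$ is $\gamma(s,\hat z)\,ds\wedge dr/r$, where $\gamma$ is a homogeneous cubic in $\hat z$. Since $f-f_0$ is closed, $\gamma$ cannot depend on $\hat z$. Being odd in $\hat z$, it vanishes.

Thus $f-f_0$ is smooth and closed on $Y$. The same substitution shows that it pulls back to zero on each sphere $\{r=0,\ s\ \hbox{fixed}\}$. These spheres generate $H_2(Y)$, so $f-f_0=db$ with $b$ smooth on $Y$. On each such sphere $b$ is closed, and so is the differential of a unique function $\chi(s,\hat z)$ of zero mean. Replace $b$ by $b-d\chi$. Its angular components now vanish at $r=0$, so its components in the coordinates $(s,z)$ are smooth on $Y$. This proves (\ref{b}).

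\section{The approximate solution}

The flux of $f$ through a sphere linking $\Gamma$ is $-4\pi$, and this sphere generates $H_2(\R^4\setminus\Gamma)$. There is therefore a line bundle $\cal L$ on $\R^4\setminus\Gamma$ such that ${\cal L}\oplus{\cal L}^{-1}$ has a diagonal connection with curvature $f\tau_3$. Together with the Higgs field $(1-U)\tau_3$, it solves the first two conditions (\ref{bps}) away from $\Gamma$. We call this the exterior solution.

In the punctured tube, the potential (\ref{ansatz}) with $\kappa=0$ and $\beta=b-ds/r$ has $Dn=0$ and curvature $fn$. When $n$ is identified with $\tau_3$, it can differ from the exterior connection only by a flat $U(1)$ connection, that is, by a holonomy along the loop. We remove this difference once and for all by adding a constant multiple of $ds$ to $b$.

Adding $m\,ds=N\,d\sigma$ to $\beta$ is then the gauge transformation $e^{N\sigma n}$, which is periodic up to the sign $(-1)^N$. We absorb the sign by taking doublets in the tube to be antiperiodic when $N$ is odd. This has no effect on adjoint fields. In the new gauge the singularity can be replaced by a smooth core.

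Let $\zeta(t)$ be a smooth cutoff, equal to one for $t\le1$ and to zero for $t\ge2$, and put $\zeta_{\rm in}=\zeta(Nr)$ and $\zeta_{\rm out}=\zeta(r/r_0)$. In the tube we define $A^0$ by (\ref{ansatz}) and set $H^0=\eta\,n$, with
\begin{align}
\kappa&=\zeta_{\rm out}K(mr),\nonumber\\
\beta&=\Big(m-\frac1r+\zeta_{\rm out}\,mE(mr)\Big)ds+(1-\zeta_{\rm in})\,b,\nonumber\\
\eta&=1-\frac1{mr}+\zeta_{\rm out}E(mr)-(1-\zeta_{\rm in})\frac SN.
\label{approx}
\end{align}
For $r\le1/N$ this is (\ref{straight}) with $m=m(s)$, which is smooth. For $r\ge2r_0$ it is the exterior solution, by which we continue it, with $n=\tau_3$ and $\eta=1-U$. Every bundle on $\R^4$ is trivial, so we obtain smooth $su(2)$ valued fields on $\R^4$.

Let $\nabla$ and $F^0$ be the covariant derivative and the curvature of $A^0$, and let $\cal E$ be the anti-self dual part of $F^0$. We write $\nabla^2=\nabla_i\nabla_i$, and $\nabla^{(j)}$ for the $j$-fold derivative. The errors $\cal E$ and $\nabla^2H^0$ vanish for $r\ge2r_0$. We now show that
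\beq
|{\cal E}|+\ell\,|\nabla{\cal E}|+|\nabla^2H^0|\le CNe^{-cNr}.
\label{error}
\eeq
This is smaller by a factor $1/N$ than the individual terms of the equations in the core.

For $r\le2/N$, use the coordinates $N(s-s_0)$ and $Nz$ near a point $s_0$ of the loop. On bounded sets in these coordinates, the rescaled metric, $A^0$ and $H^0$ differ by $O(1/N)$, with all their derivatives, from those of the straight string with $m=m(s_0)$. Here we use that $b$ and $S$ are tame and appear only for $Nr\ge1$. The straight string is an exact solution, so the rescaled errors are $O(1/N)$. Scaling back multiplies them by $N^2$ and gives (\ref{error}).

For $2/N\le r\le r_0$ we have $\beta=mh\,ds+b$ and $\eta=1-U+E$, where $h$, $K$ and $E$ are evaluated at $mr$. Using (\ref{curv}), (\ref{b}) and $\Delta U=0$,
\begin{align}
F^0-fn&=dK\wedge[n,dn]-K\beta\wedge dn+\big(d(mE)\wedge ds+K^2\omega\big)n,\nonumber\\
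\nabla^2H^0&=(\Delta E)\,n+2K\,\partial_i\eta\,\partial_in+\eta\,\nabla_i(K\partial_in).
\label{mid}
\end{align}
Every term on the right contains $K$, $E$ or a derivative of one of them. Since $1/r\le N$, every term is $O(N^2e^{-cNr})$. Now drop $b$, $S$ and the $s$ derivatives of $m$, and replace the metric by the product metric. This changes each term, and also its anti-self dual part, by at most $CN^2(r+1/N)e^{-cNr}$. After the replacement the first line is the difference between the field of the straight string and $f_0n$, which is self dual, and the second line vanishes. As $f$ is exactly self dual, we obtain the bounds on $\cal E$ and $\nabla^2H^0$, powers of $Nr$ being absorbed by decreasing $c$. A further derivative costs a factor $CN=C(1+Nr)/\ell$, which gives the bound on $\nabla\cal E$.

For $r_0\le r\le2r_0$, eq.~(\ref{mid}) holds with $K$ and $E$ multiplied by $\zeta_{\rm out}$, and all terms are $O(e^{-cN})$ with their derivatives. This completes the proof of (\ref{error}).

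The same description of the three regions, together with $\nabla n=\kappa\,dn$, $|\partial^jf|\le C_jr^{-2-j}$ and (\ref{Usize}), gives
\beq
|\nabla^{(j)}F^0|\le C_j\,\ell^{-2-j},\qquad |\nabla H^0|\le\frac{Cw}\ell.
\label{size}
\eeq
The cutoffs can be removed from the profile at the cost
\beq
|\eta-h(1/U)|\le\frac{Cw}N.
\label{eta}
\eeq
To see this, note that (\ref{S}) and (\ref{Usize}) imply $|1/U-mr|\le CNr^2$ in the tube. For $r\le2/N$, both $\eta$ and $h(1/U)$ are then $h(mr)+O(1/N)$. For $r\ge2/N$ their difference is $\zeta_{\rm out}E(mr)-E(1/U)$. This is $O(Nr^2e^{-cNr})$ for $r\le r_0$ and $O(U^2)$ beyond, and both are $O(w/N)$.

It remains to find the instanton number of $A^0$. The region $r\ge2r_0$ contributes a finite amount independent of $N$. By (\ref{cs}) the rest is an integral over the boundary $r=2r_0$, oriented by $-d\sigma\wedge\omega$, with no contribution from $r\to0$. On the boundary $\kappa=0$ and $\beta=N\,d\sigma+\beta_1$, with $\beta_1$ independent of $N$. The part that depends on $N$ is $N\int d\sigma\wedge(d\beta_1-2\omega)=16\pi^2N$. Hence
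\beq
k=N+k_0,
\label{k}
\eeq
with $k_0$ independent of $N$.

\section{The exact solution}

We first invert the covariant Laplacian with bounds uniform in $N$. For a continuous scalar or adjoint valued tensor $\varphi$, define
\beq
\|\varphi\|=\sup_{\R^4}\frac{V[\,|\varphi|\,]+\ell^2|\varphi|}w,\qquad
V[\rho](x)=\frac1{4\pi^2}\int\frac{\rho(x')\,d^4x'}{|x-x'|^2}.
\label{norm}
\eeq
The tensors of finite norm form a Banach space, and the Cauchy-Schwarz inequality gives
\beq
\big\|\,|\varphi_1||\varphi_2|\,\big\|^2\le\big\|\,|\varphi_1|^2\big\|\;\big\|\,|\varphi_2|^2\big\|.
\label{schwarz}
\eeq
In this norm the errors are small:
\beq
\|{\cal E}\|+\|\nabla^2H^0\|\le\frac{C_1}N.
\label{small}
\eeq
The term with $\ell^2$ is bounded directly by (\ref{error}). For $x$ in the tube, use $|x-x'|^2\ge c(|s-s'|^2+|z-z'|^2)$, with $|s-s'|$ the distance along the loop, and integrate over $s'$. The potential of the errors is then at most
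\beq
C\int\frac{Ne^{-cN|z'|}}{|z-z'|}\,d^3z'\le\frac C{N(1+Nr)}.
\eeq
Outside the tube it is $O(N^{-2}r^{-2})$, because the errors have integral $O(N^{-2})$. This proves (\ref{small}).

On the ball of radius $\ell(x)/2$ about any point $x$, the functions $\ell$ and $w$ vary by bounded factors. By (\ref{size}), in the radial gauge on this ball the $j$-th derivatives of $A^0$ are $O(\ell^{-1-j})$. Let $\cal D$ be the covariant derivative of any smooth connection that obeys such bounds for $j=0,1$, in some gauge on each ball. We claim that, if $\|\varphi\|$ is finite, the equation $-{\cal D}^2u=\varphi$ has a unique solution vanishing at infinity, and that
\beq
|u|+\ell\,|{\cal D}u|\le Cw\,\|\varphi\|,\qquad
\big\|\,|{\cal D}u|^2\big\|\le C\|\varphi\|^2.
\label{linear}
\eeq

Solve first on a large ball with Dirichlet conditions, where $-{\cal D}^2$ is positive. Kato's inequality $-\Delta|u|\le|\varphi|$ and the maximum principle give $|u|\le V[|\varphi|]\le w\|\varphi\|$, whatever the connection. Next apply the interior $W^{2,p}$ estimate~\cite{GT}, with $p=8$, on balls of radius $\ell/2$ rescaled to unit size. It bounds the rescaled $C^{1,1/2}$ norm of $u$ by $Cw\|\varphi\|$. As the large ball grows, a subsequence therefore converges to a solution on $\R^4$ that obeys the first bound. The solution is unique by the maximum principle.

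For the second bound we use the identity $-\Delta|u|^2+2|{\cal D}u|^2=2\langle u,\varphi\rangle$. Both $|{\cal D}u|^2$ and $\langle u,\varphi\rangle$ fall off as $r^{-6}$, so Liouville's theorem gives
\beq
|u|^2+2V\big[|{\cal D}u|^2\big]=2V[\langle u,\varphi\rangle]\le2\sup|u|\;V[|\varphi|]\le2w\|\varphi\|^2.
\label{bochner}
\eeq
The term $\ell^2|{\cal D}u|^2$ is controlled by the first bound, since $w\le1$. This proves (\ref{linear}).

We now correct the gauge field. Set $A=A^0+a$ with $a_i=2\nabla_ju_{ij}$, where $u$ is an adjoint valued anti-self dual two-form. Commuting derivatives gives
\beq
(\nabla_ia_j-\nabla_ja_i)^-=-\nabla^2u_{ij}+({\cal E}\cdot u)_{ij},\qquad
\nabla_ia_i=[{\cal E}_{ij},u_{ij}],
\label{weitz}
\eeq
where the superscript denotes the anti-self dual part and ${\cal E}\cdot u$ is bilinear with numerical coefficients. The large self dual part of $F^0$ does not appear, because its product with $u$ lies in the representation $({\bf3},{\bf3})$ of $SO(4)$. Regard $u$ and $a$ as linear functions of $\varphi=-\nabla^2u$. The condition $F=*F$ then reads
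\beq
\varphi=-{\cal E}-{\cal E}\cdot u-(a\wedge a)^-.
\label{fixed}
\eeq
By (\ref{schwarz}), (\ref{small}) and (\ref{linear}), on the ball $\|\varphi\|\le2C_1/N$ the right hand side has norm at most $C_1/N+C/N^2$ and Lipschitz constant at most $C/N$. For large $N$ it is a contraction of this ball, and its iteration converges to a solution.

The solution has $u\in C^{1,1/2}$, so the right hand side of (\ref{fixed}) is H\"older continuous. Repeated use of the Schauder estimates~\cite{GT} shows that $u$ is smooth. On the rescaled balls the $C^1$ norm of $\ell^2\cal E$ is $O(w/N)$ by (\ref{error}), and the first Schauder estimate gives $\ell^2|\nabla^{(2)}u|\le Cw/N$. Therefore
\beq
\ell\,|a|+\ell^2|\nabla a|+\ell^2|F-F^0|\le\frac{Cw}N,\qquad
\big\|\,|a|^2\big\|\le\frac C{N^2}.
\label{a}
\eeq
In particular $A$ has finite action. Its instanton density differs from that of $A^0$ by the differential of $\langle a\wedge(2F^0+\nabla a+\frac13[a\wedge a])\rangle$, which falls off faster than $r^{-3}$. So (\ref{k}) holds for $A$, and $k_0$ is an integer.

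We turn to the Higgs field. Let $D$ be the covariant derivative of $A$. By (\ref{a}), the bounds (\ref{linear}) hold for $D$. We have
\beq
D^2H^0=\nabla^2H^0+2[a_i,\nabla_iH^0]+[\nabla_ia_i,H^0]+[a_i,[a_i,H^0]].
\label{DH}
\eeq
The first term has norm $O(1/N)$. The last two have norm $O(1/N^2)$, by (\ref{weitz}) and (\ref{a}). For the second term, the argument that led to (\ref{bochner}) gives
\beq
2V\big[|\nabla H^0|^2\big]=1-\eta^2-2V\big[\langle H^0,\nabla^2H^0\rangle\big]\le Cw,
\label{gradH}
\eeq
where we used (\ref{Usize}), (\ref{eta}) and (\ref{small}). With (\ref{size}) this shows that $\|\,|\nabla H^0|^2\|\le C$, and by (\ref{schwarz}) the second term has norm $O(1/N)$ as well. Solving $-D^2\psi=D^2H^0$ we obtain a smooth solution of $D^2H=0$,
\beq
H=H^0+\psi,\qquad |\psi|+\ell\,|D\psi|\le\frac{Cw}N.
\label{psi}
\eeq
Setting $A_+=H$ and $G=0$ completes the solution of (\ref{eom}).

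Let us locate the zeros of $H$. By (\ref{eta}) and (\ref{psi}), a zero requires $h(1/U)\le C/N$, and hence $r\le C/N^2$. Use the variable $\xi=mz$ on a small fixed ball $|\xi|\le c$, in the gauge (\ref{approx}). There $H^0$ is a smooth function of $\xi$ alone, equal to $\xi^p\tau_p/3+O(|\xi|^3)$. Since $|A|\le CN$, eq.~(\ref{psi}) shows that $\psi$ and $\partial_\xi\psi$ are $O(1/N)$ and that $\partial_s\psi=O(1)$. For each $s$ the map $\xi^p\mapsto\xi^p-3\langle\tau_p,H\rangle$ is thus a contraction of the ball. So $H$ has exactly one zero $\xi(s)$, which is nondegenerate and $O(1/N)$. By the implicit function theorem it is smooth in $s$, with $d\xi/ds=O(1)$.

The energy can be read off at infinity. As in (\ref{bochner}), $1-|H|^2=2V[|DH|^2]$. Multiply by $|x|^2$ and let $x\to\infty$. The right hand side tends to $\int|DH|^2/2\pi^2$, because $|DH|^2$ falls off as $r^{-6}$. On the left we insert $1-|H|=U+O(w/N)$. The result is
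\beq
\int d^4x\,|DH|^2=\frac{4\pi}N\int_0^{2\pi}|y'|^2d\sigma+O(N^{-2}).
\eeq

For the momentum density, section four and (\ref{a}) show that for $r\le r_0$ the field $F$ differs by $O(1/\ell)$ from that of the straight string with $m=m(s)$, which has size $O(\ell^{-2})$. The two instanton densities differ by $O(\ell^{-3})$, whose integral is $O(\log N)$. The region $r\ge r_0$ contributes $O(1)$. Thus the instanton density divided by $N$ converges weakly to the measure $d\sigma/2\pi$ on $\Gamma$, as intended.

Finally, we run the construction with $N-k_0$ in place of $N$, so that the instanton number is exactly $N$. This multiplies $U$ by $1+O(1/N)$. Since $t\,h'(t)\le C/(1+t)$, it changes $h(1/U)$ only by $O(w/N)$, and the estimates keep their form.

We can now restore $v$ and collect the results. \emph{For every smooth embedded loop $y(\sigma)$ there are constants $N_0$ and $C$ such that, for every integer $N\ge N_0$ and every $v>0$, the $SU(2)$ equations (\ref{eom}) have a smooth solution of the form (\ref{bps}) with $P^+=N/R_-$ and}
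\beq
\left|\;|H|-v\Big(\coth\frac1U-U\Big)\right|\le\frac{Cv}{N(1+Nr)(1+r)}
\label{final}
\eeq
\emph{on all of $\R^4$, where $U$ is given by (\ref{U}) and $r$ is the distance from the loop. The zeros of $H$ form a single smooth closed curve $y+z^p(s)e_p$, with}
\beq
|z|\le\frac C{N^2},\qquad \Big|\frac{dz}{ds}\Big|\le\frac CN.
\label{zeros}
\eeq
\emph{Outside any fixed neighborhood of the loop the three-form is given, in terms of (\ref{f}) and $\hat H=H/|H|$, by $G=0$ and}
\beq
F=f\hat H+O(N^{-2}r^{-4}),\qquad F_{i+}=-v\,\partial_iU\,\hat H+O(vN^{-2}r^{-3}).
\label{threeform}
\eeq
\emph{The energy is, with $T$ as in (\ref{tension}),}
\beq
P^-=\frac{2\pi T^2}{P^+}\int_0^{2\pi}|y'|^2d\sigma\;\big(1+O(1/N)\big).
\label{energy}
\eeq

Any continuous closed curve in $\R^4$ is a uniform limit of smooth embedded loops. Applying (\ref{zeros}) to such a sequence, and moving along it slowly enough as $N$ grows, we obtain solutions of instanton number $N$ whose entire zero sets converge to the given curve. This proves the conjecture of~\cite{Townsend}.

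\section{Several Strings and Branes}

Consider $M$ five-branes, with gauge group $SU(M)$ and any diagonal Higgs value $\bf v$ at infinity. Take finitely many disjoint embedded loops $y_\nu$, and integers $N_\nu$ lying between $N$ and a fixed multiple of $N$. To each loop assign an ordered pair of distinct branes. Let $\theta_\nu$ be the generator $\tau_3$ of the corresponding $SU(2)$ subgroup, and let $v_\nu=\langle{\bf v},\theta_\nu\rangle$. Each loop has its own $U_\nu$, $f_\nu$ and ${\cal L}_\nu$, and $r$ is now the distance from the nearest loop.

The exterior solution is the diagonal connection with curvature $\sum f_\nu\theta_\nu$, defined on a sum of tensor products of the ${\cal L}_\nu^{\pm1}$, with Higgs field ${\bf v}-\sum v_\nu U_\nu\theta_\nu$. In the tube around the $\nu$-th loop the line bundles of the other loops are trivial. Those loops contribute a smooth diagonal potential $\bf b$, independent of $N$ and with $d\bf b$ self dual. They also contribute a term $-{\bf S}/N_\nu$ to the Higgs field, where $\bf S$ is diagonal, harmonic, and bounded with all its derivatives.

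We split $\bf b$, $\bf S$ and $\bf v$ into their parts along $\theta_\nu$ and orthogonal to it. In the $SU(2)$ block we use (\ref{approx}), with Higgs field $v_\nu\eta\,n$, after the replacements
\beq
b\to b+\langle{\bf b},\theta_\nu\rangle,\qquad v_\nu S\to v_\nu S+\langle{\bf S},\theta_\nu\rangle.
\eeq
The new quantities are still tame, uniformly in $N$. The orthogonal parts commute with the block, are smooth at the core and solve the abelian equations exactly. We leave them unchanged, and they produce no error. The sign $(-1)^{N_\nu}$ acts on the block only and commutes with all the fields in the tube.

Hence (\ref{error}) and (\ref{size}) hold as before, and (\ref{k}) becomes $k=\sum N_\nu+k_0$. The derivation of (\ref{a}) and (\ref{psi}) does not depend on the gauge group, once $1-\eta^2$ in (\ref{gradH}) is read as $|{\bf v}|^2-|H^0|^2$. We absorb $k_0$ by shifting one of the $N_\nu$.

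For all large $N$ there is thus a smooth solution of (\ref{bps}) with $k=\sum N_\nu$. At every point the eigenvalues of its Higgs field agree, up to $C|{\bf v}|w/N$, with those of
\beq
{\bf v}-\sum_\nu v_\nu\Big(1+U_\nu-\coth\frac1{U_\nu}\Big)\theta_\nu.
\label{many}
\eeq
These eigenvalues are the positions of the $M$ branes.

\section{Conclusions}

The shape of the branes is given by (\ref{final}), and by (\ref{many}) in the general case. The profile interpolates between the unbroken phase on the string and the value $v$ at infinity. For a straight line $U=1/mr$, and the formula reduces to the exact solution (\ref{straight}). For a uniformly parametrized circle of radius $\rho$ in the $(x^1,x^2)$ plane it is elementary, with
\beq
U=\frac{2\rho^2}{N\sqrt{(|x|^2+\rho^2)^2-4\rho^2(x_1^2+x_2^2)}}.
\eeq

Two further checks support the interpretation of these solutions as self dual strings. The first concerns the energy. A Nambu-Goto string of tension $T$ has the light-cone Hamiltonian
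\beq
P^-=\int_0^{2\pi}d\sigma\Big(\frac{P^+}{4\pi}|\dot y|^2+\frac{\pi T^2}{P^+}|y'|^2\Big).
\eeq
Its chiral waves $y(\sigma\pm2\pi Tx^+/P^+)$ have arbitrary shape, and their image and momentum density do not change with time. For such a wave the two terms are equal, and their sum is the leading term of (\ref{energy}). There is no adjustable constant in this comparison, since $T$ was fixed by the straight string.

The second check concerns the tail. For a chiral wave the Virasoro constraint gives $|dx^-|=(v/N)|y'|^2d\sigma$ along the string. Outside the core our profile can therefore be written as
\beq
v-|H|\simeq vU=\frac1\pi\oint\frac{|dx^-|}{|x-y|^2}.
\eeq
This has the form of the inverse square profile of the abelian six dimensional string~\cite{HLW}, averaged over the light-like circle.

Our solutions are stationary, the strings do not touch, and the threshold $N_0$ depends on the loops. It remains to be seen whether waves moving in both directions follow the Nambu-Goto equations at large $N$, and whether the same estimates can be applied to junctions of strings. The dependence on $x^-$, which is needed for the uncompactified solution, lies beyond the classical equations used here.

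\end{document}
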